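\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\es}{\mathsf e}
\newcommand{\risk}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\let\hat\widehat
\let\tilde\widetilde

\title{Minimax estimation of a shared subspace\\ when no single view is informative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $K$ noisy $n\times d$ matrices whose column spaces consist of a shared part and $q$ individual directions that change from one matrix to the next. We determine how well the shared part can be estimated when each matrix may be too weak to reveal its own singular vectors. For one shared and one individual direction, we find the minimax rate for all dimensions, noise levels and values of $K$. The same formula holds for every $q$ when the signal-to-noise ratio is at most $d^{1/4}$. It includes ranges in which the error decays only like $K^{-1/4}$ or $K^{-1/6}$. For a shared subspace of any fixed dimension, under the same conditions, we find the number of matrices needed for consistency. When $n=d$ and the signal-to-noise ratio is one, this number is $n^{2q+1}$, compared with $n^2$ in the absence of individual directions. The estimator combines a debiased sum of squares with a debiased sum of squared minors and runs in polynomial time. The lower bounds use information percolation and moment matching.
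\end{abstract}

\noindent\textit{Keywords:} Data integration, incidental parameters, information percolation, joint and individual variation, minimax rate, subspace estimation

\section{Introduction}

Integrative analyses ask which patterns of variation are common to several data sets recorded on the same units. Suppose we observe matrices $A_1,\ldots,A_K\in\R^{n\times d}$, called views, whose rows refer to the same $n$ units. In the model of joint and individual variation (Lock et al., 2013), each view is a low-rank signal plus noise. The column space of the signal contains a subspace shared by all views, along with directions specific to that view. The goal of this paper is to determine how accurately the shared subspace can be estimated when the views are numerous but individually weak.

One line of work studies views that have no individual directions. Here the debiased sum of the matrices $A_kA_k^\top$ pools the information even if no view is useful alone. See Cai \& Zhang (2018) for Gaussian matrices and Lei \& Lin (2023) for networks. With individual directions, the leading eigenvectors of this sum can be wrong even without noise.

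A second line of work therefore estimates the column space of each view and then intersects the estimates (Feng et al., 2018). Yang \& Ma (2025) proved that this method is optimal for strong signals, showed that its error can fail to vanish as $K$ grows, and left open the fundamental limit at low signal-to-noise ratio. Li \& Lyu (2025) recovered a $K^{-1/2}$ rate for nearly orthogonal or sign-symmetric loadings. Song et al.\ (2026) obtained minimax-optimal bounds by correcting the bias of the per-view estimates. All of these methods start from a singular value decomposition of each view, which becomes uninformative below a detection threshold (Benaych-Georges \& Nadakuditi, 2012). To our knowledge, neither the minimax rate nor the number of views needed for consistency was known below that threshold.

The main contribution of this paper is to find both, under the conditions of Theorem~\ref{thm:main} and Corollary~\ref{cor:views}. Our estimator builds on Lin \& Lei (2024), who cluster a sequence of networks that are individually too sparse. They sum a debiased polynomial of the data over the networks, chosen so that arbitrary changes in connectivity cannot cancel the signal. They then split the error into a projection bias and a variance. We follow this plan with a polynomial of degree $2q+2$ that is insensitive to both the loadings and the individual directions. Debiasing a polynomial under Gaussian noise is classical (Stefanski, 1989; see also Gonz\'alez-Sanz et al., 2025), and a $K^{-1/2}$ rate in fixed dimension is to be expected from it. The difficulty is the dependence on dimension, because the variance of our polynomial grows like a power of $n$. We reach the optimal rate by projecting it onto subspaces screened from the data.

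Our second contribution is a matching lower bound. We arrange the individual directions in a chain through which all information about the shared subspace must pass, so that each of them multiplies the sample size by the same factor. A second construction hides the shared direction among the individual ones and produces the $K^{-1/6}$ range. Below the threshold, these bounds exceed that of Yang \& Ma (2025) by a factor that can be polynomial in $n$.

\section{Joint and individual variation model}

We observe
\[
A_k=S_k+\sigma Z_k,\qquad S_k=UL_k^\top+U_kL_k'^\top\qquad(k=1,\ldots,K),
\]
where the $Z_k$ have independent standard normal entries and $\sigma>0$ is known. The matrix $[U,U_k]\in\R^{n\times(r+q)}$ has orthonormal columns, and $L_k,L_k'$ are unknown loadings. Write $G_k=S_kS_k^\top$ and $P_k=UU^\top+U_kU_k^\top$. The symbol $\|\cdot\|$ denotes the operator or Euclidean norm.

\begin{assumption}[Signal strength]\label{a1}
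Each $S_k$ has rank $r+q$, and its nonzero singular values lie in $[1,\kappa]$.
\end{assumption}
\begin{assumption}[Misalignment]\label{a2}
$\|K^{-1}\sum_kU_kU_k^\top\|\le1-\theta$.
\end{assumption}
\begin{assumption}[Fixed quantities]\label{a3}
The values $r,q\ge1$, $\kappa>1$ and $0<\theta\le1/4$ are fixed and known. The sizes satisfy $K\ge2$, $n\ge r+2q+1$ and $d\ge r+q$.
\end{assumption}

These assumptions hold throughout. They describe the parameter space of Yang \& Ma (2025) with a bounded condition number, rescaled so that the signal-to-noise ratio is $1/\sigma$. Constants $c,C$ and the symbols $\lesssim,\asymp$ depend only on $(r,q,\kappa,\theta)$. We study the minimax risk
\[
\risk=\inf_{\hat U}\sup_{S_1,\ldots,S_K}\E\|\hat U\hat U^\top-UU^\top\|_F^2 .
\]
A frame is an $n\times r$ matrix with orthonormal columns. For a frame $V$, let $\ell(V)=\|(I-UU^\top)V\|_F$, so that the loss equals $2\ell(\hat U)^2$. The rates are expressed through
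\[
s=d\sigma^4,\qquad\nu=\sigma^2+s,\qquad\beta=nd\sigma^4,\qquad\delta=\frac{\nu(1+\beta)^q}{K}.
\]
Without individual directions the minimax risk is of order $\min(1,n\nu/K)$. The detection threshold for one view is $\beta\asymp1$, and the guarantees of Yang \& Ma (2025) and Li \& Lyu (2025) require $\beta\le c$. Our interest is in $\beta\gg1$. We often use two facts: $\beta\le n\nu$ always holds, and $\nu\ge1$ implies $s\ge1/2$, $\nu\asymp s$ and $\beta\ge1$.

\section{Debiasing and screening}
\subsection{Estimator}\label{ss:est}

Let $\es_j(G)$ be the $j$th elementary symmetric polynomial of the eigenvalues of $G$. Thus $\es_j(XX^\top)$ is the sum of the squared $j\times j$ minors of $X$. Removing the shared subspace leaves every signal with rank $q$, so
\[
F(V)=\frac1K\sum_k\es_{q+1}\{(I-VV^\top)G_k(I-VV^\top)\}
\]
vanishes at $V=U$, whatever the loadings. For frames $V$ it has the unbiased estimator
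\begin{gather}
\hat F(V)=\frac1K\sum_k\sum_{j=0}^{q+1}c_j\,\es_{q+1-j}\{(I-VV^\top)A_kA_k^\top(I-VV^\top)\},\label{eq:Fhat}\\
c_j=\frac{(-\sigma^2)^j}{j!}\prod_{i=0}^{j-1}(n-r-q+i)(d-q+i).\nonumber
\end{gather}
For $q=0$, minimizing $\hat F$ would return the leading eigenvectors of the debiased sum of squares. More generally, each polynomial $f(S_k)$ has a unique unbiased polynomial estimator $\hat f=\exp(-\sigma^2\mathcal L/2)f$, where $\mathcal L$ is the Laplacian.

We use independent copies of the data, obtained by Gaussian cloning (see, for example, Brennan et al., 2018). Given weights $w_j>0$ summing to one, draw independent matrices $N_j$ with $N(0,\sigma^2/w_j)$ entries. A covariance calculation shows that the matrices $A_k+N_j-\sum_iw_iN_i$ are independent copies of $A_k$ with noise variances $\sigma^2/w_j$. Make four copies with $w_j=1/4$, one for each step below. Every statistic is debiased at the noise level of its own copy.

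\begin{enumerate}
\item \textit{Screening.} Form $\hat G=K^{-1}\sum_k(A_kA_k^\top-d\sigma^2I)$. Let $B_m$ be the span of its $\min(m,n)$ leading eigenvectors.
\item \textit{Pilot.} For a large constant $m_0$, let $V_0$ minimize $\hat F$ over a net of the frames in $B_{m_0}$ with a small constant mesh.
\item \textit{Working subspace.} Choose $B\supseteq B_{m_0}$ in one of three ways: (a) $B=\R^n$; (b) $B=B_m$ with $m=\max(m_0,\lceil\delta^{-1/2}\rceil)$; (c) by the second screening described below. The proofs specify the choice, which depends only on known quantities.
\item \textit{Refinement.} Let $\Pi$ project onto $B$ and let $m=\dim B$. Put
\[
\chi=\beta(1+\beta)^{q-1}/K,\qquad J=\lceil C\log\{2+(m\delta+\chi)^{-1}\}\rceil .
\]
For $i=1,\ldots,J$, let $V_i$ be the orthonormalization of $V_{i-1}-\eta\Pi\nabla\hat F(V_{i-1})$, where $\eta$ is a small constant. Step $i$ uses a fresh subcopy with weight $1/\{j(j+1)\}$, where $j=J-i+1$; the leftover weight is discarded. Return $\hat U=V_J$.
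\end{enumerate}

The second screening is used when $r=1$ and $\nu\ge1$. Put $\varepsilon=\delta+(\delta/n)^{1/3}+(\beta/K)^{1/2}$ and $\tau=C_1\varepsilon$ for a large constant $C_1$. Let $\Pi_\tau$ project onto the eigenvectors of $\hat G$ with eigenvalue above $\tau$, and let $Q_t=I+t\Pi_\tau$. Define $\mu(G)$ as the coefficient of $t^2$ in $\es_{q+1}(Q_tG)$. Define $M(G)$ as the sum of the coefficients of $t$ and $t^2$ in
\begin{equation}\label{eq:Mt}
M_t(G)=\Pi_\tau\sum_{j=0}^q(-1)^j\es_{q-j}(Q_tG)\,G(Q_tG)^j\,\Pi_\tau .
\end{equation}
Let $\hat\mu$ and $\hat M$ be the averages over $k$ of the unbiased estimators of $\mu(G_k)$ and $M(G_k)$. Let $B'$ be the span of the eigenvectors of $\hat M$ with eigenvalue above $\hat\mu/2$. If $\Pi_\tau$ has rank at most one, let $B'$ be its range instead. Set $B=B'+B_{m_0}$.

For fixed $r$ and $q$, each step and each iteration takes time polynomial in $n$, $d$ and $K$.

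\subsection{Bias-variance decomposition for one refinement step}

\begin{lemma}\label{lem:dec}
Let $V$ be a frame in $B$, $Y=V-\eta\nabla F(V)$ and $P^\perp=I-UU^\top$. Then
\[
P^\perp\{V-\eta\Pi\nabla\hat F(V)\}=\underbrace{P^\perp\Pi P^\perp Y}_{I}-\underbrace{P^\perp(I-\Pi)UU^\top Y}_{II}-\underbrace{\eta P^\perp\Pi\{\nabla\hat F(V)-\nabla F(V)\}}_{III}.
\]
\end{lemma}

Term $I$ contracts the current error. Term $II$ is the bias of projecting onto $B$. Term $III$ has mean zero and variance of order at most $m\delta+\chi$. The dimension $m$ therefore acts as a bandwidth, playing the role of the temporal window in Lin \& Lei (2024). The sum of squares does not identify $U$, but it confines $U$ to $B_m$ up to a squared bias of order $1/m$ plus a noise term.

\subsection{Minimax rates}

\begin{theorem}\label{thm:main}
Let $r=1$, and suppose that $q=1$ or $\nu\ge1$. Then
\begin{equation}\label{eq:rate}
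\risk\asymp\min\Big\{1,\ n\delta,\ \delta+\Big(\frac\delta n\Big)^{1/3}+\Big(\frac\beta K\Big)^{1/2}+\frac{n\nu}K\Big\},
\end{equation}
and the estimator of Section~\ref{ss:est} attains this rate.
\end{theorem}

\begin{remark}[Phases of the rate]
Let $n=d$, $\sigma=1$ and $K_0=n^{2q+1}$. Then \eqref{eq:rate} reads
\[
\risk\asymp\begin{cases}
1,&K\le K_0,\\
K_0/K,&K_0\le K\le n^{1/2}K_0,\\
\{K_0/(nK)\}^{1/3},&n^{1/2}K_0\le K\le n^2K_0,\\
nK_0/K,&n^2K_0\le K.
\end{cases}
\]
If instead $q=1$ and $d\sigma^4=1$, then $\risk\asymp(n/K)^{1/2}$ for $n\le K\le n^3$, and $\risk\asymp n^2/K$ for larger $K$.
\end{remark}

The next result holds for all ranks and noise levels.

\begin{theorem}\label{thm:gen}
For every $r$ and $q$,
\[
\min\Big\{1,n\delta,\ \delta+\Big(\frac\beta K\Big)^{1/2}+\frac{n\nu}K\Big\}\lesssim\risk\lesssim\min\Big\{1,n\delta,\ \delta^{1/2}+\Big(\frac\beta K\Big)^{1/2}+\frac{n\nu}K+\frac{\beta^q}K\Big\}.
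\]
\end{theorem}

\begin{corollary}[Number of views]\label{cor:views}
For any $r$, consider a sequence of problems with $q=1$ or $\nu\ge1$. Then $\risk\to0$ if and only if $K/(n\nu+\nu\beta^q)\to\infty$.
\end{corollary}

\begin{corollary}[Many views or strong views]\label{cor:many}
For any $r$ and $q$, if $K\ge n^2\nu^2(1+\beta)^{2q}/\beta$ or $\beta\le1$, then $\risk\asymp\min\{1,n\nu(1+\beta)^q/K\}$.
\end{corollary}

With many views, each individual direction thus multiplies the risk by exactly the order $1+\beta$.

\subsection{Information bounds for separating shared and individual directions}

The lower bounds rest on two constructions, both valid for every $r$.

\begin{proposition}[Chain of individual directions]\label{p:chain}
We have $\risk\gtrsim\min\{1,n\delta,\ \delta+(\beta/K)^{1/2}+n\nu/K\}$.
\end{proposition}

Consider a signal whose coordinates in an orthonormal basis of its row space are
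\[
u_0-aw_1,\quad w_1-aw_2,\quad\ldots,\quad w_{q-1}-aw_q,\quad w_q+\epsilon v .
\]
Its column space contains $u_0+a^q\epsilon v$, whatever the random vectors $w_1,\ldots,w_q$ are. The sign of $v$ relative to $u_0$ can be learned only by passing through all $q$ of them, and each one reduces the information by a factor of order $\beta$.

This construction reveals $v$ up to sign through the term $\epsilon^2vv^\top$ in the sum of squares, which explains $(\beta/K)^{1/2}$. The second construction removes that leak. It spreads the individual directions over a block of coordinates containing $v$ and tilts their law so that all moments up to order $2q$ are free of $v$.

\begin{proposition}[Hidden shared direction]\label{p:hide}
If $\nu\ge1$, then $\risk\gtrsim\min\{1,n\delta,(\delta/n)^{1/3}\}$.
\end{proposition}

The first proof uses the percolation bound of Abbe \& Boix-Adser\`a (2020); see also Polyanskiy \& Wu (2020). The second follows the moment-matching approach of Lepski et al.\ (1999).

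\section{Discussion}

We have shown that individual variation, which costs only a constant factor for strong and well-misaligned views, costs a power of the dimension for weak ones. A debiased polynomial aggregated over views attains this cost once it is projected onto suitably screened subspaces.

Three questions remain. First, our bounds do not match everywhere outside Theorem~\ref{thm:main}. For $r\ge2$ they differ over an intermediate range of $K$, because we have analysed the second screening only for $r=1$. For $q\ge2$ and $\nu<1<\beta$, we know the rate for large $K$, but the consistency threshold only up to a factor $1/\nu$. Second, we treat $\theta$, $\kappa$ and the ranks as constants, whereas the work on strong views cited in the introduction tracks them explicitly. Third, we assume Gaussian noise of known variance. An extension to sparse networks would have to handle unknown, unequal variances.

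\appendix
\section{Proofs}
The helper lemmata are stated and proved in Section~\ref{ss:help}.

\subsection{Upper bounds}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Since $\Pi V=V$, the left side equals $P^\perp\Pi Y$ minus term $III$. Write $Y=P^\perp Y+UU^\top Y$ and use $P^\perp\Pi U=-P^\perp(I-\Pi)U$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:gen}]
We may assume $\delta\le1$ and $n\nu/K\le1$, since otherwise the bound is of constant order. By Lemma~\ref{lem:refine},
\begin{equation}\label{eq:master}
\E\ell(\hat U)^2\lesssim\E\min\{1,\|(I-\Pi)U\|_F^2+\delta\dim B\}+\chi+n\nu/K .
\end{equation}
For choice (a) the right side is $O(n\delta)$, because $\chi\le n\delta$. For choice (b), Lemma~\ref{lem:screen} bounds it by a multiple of $1/m+m\delta+(\beta/K)^{1/2}+n\nu/K+\chi$. Here $1/m+m\delta\lesssim\delta^{1/2}$ and $\chi\lesssim n\nu/K+\beta^q/K$. Use whichever choice gives the smaller bound.
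\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main} for $\nu\ge1$]
Write $u=U$. If $\varepsilon>\min(c,n\delta)$, choice (a) suffices. Otherwise use choice (c). In that case $(\delta/n)^{1/3}\le n\delta$, so $\delta\ge n^{-2}$ and $\varepsilon\ge1/n$. Also $\chi+n\nu/K\lesssim\varepsilon$. By \eqref{eq:master}, it suffices to show that, outside an event of probability $O(\varepsilon)$, the subspace $B'$ has bounded expected dimension and expected squared distance $O(\varepsilon)$ from $u$.

\textit{First screening.} In Lemma~\ref{lem:screen}, $\omega\le\tau/2$ except with probability $O(e^{-n})=O(\varepsilon)$. Condition on the first copy and assume this inequality. Let $m$ be the rank of $\Pi_\tau$ and $\bar G=K^{-1}\sum_kG_k$. Then
\begin{equation}\label{eq:first}
b^2:=\|(I-\Pi_\tau)u\|^2\le3\tau\le1/2,\qquad\Pi_\tau\bar G\Pi_\tau\succeq(\tau/3)\Pi_\tau,\qquad m\le C/\tau .
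\end{equation}
If $m\le1$ we are done. Let $m\ge2$ and $x=\Pi_\tau u/\|\Pi_\tau u\|$.

\textit{Population quantities.} Fix a view and drop the index $k$. Take any orthonormal basis in which $\Pi_\tau$ is diagonal. For a set $\mathcal I$ of $q+1$ coordinates, let $g_{\mathcal I}\ge0$ be the principal minor of $G$, and let $h_{\mathcal I}$ count the coordinates of $\mathcal I$ in the range of $\Pi_\tau$. Then $\es_{q+1}(Q_tG)=\sum_{\mathcal I}(1+t)^{h_{\mathcal I}}g_{\mathcal I}$. For a coordinate $i$ in that range, the $(i,i)$ entry of \eqref{eq:Mt} is the derivative of this sum with respect to the $i$th diagonal entry of $Q_t$. Hence
\[
\mu(G)=\sum_{\mathcal I}\binom{h_{\mathcal I}}2g_{\mathcal I},\qquad M(G)_{ii}=\sum_{\mathcal I\ni i}\binom{h_{\mathcal I}}2g_{\mathcal I}.
\]
As the basis was arbitrary, $0\preceq M(G)\preceq\mu(G)I$ and $\tr M(G)\le(q+1)\mu(G)$.

Now choose the basis so that $x$ is coordinate $i$ and $(I-\Pi_\tau)u$ lies along a coordinate $j$ outside the range of $\Pi_\tau$. We have $g_{\mathcal I}=\es_{q+1}(G)\det([u,U_k]_{\mathcal I})^2$. Expand along the first column. If $i\notin\mathcal I$, then $g_{\mathcal I}=0$ unless $j\in\mathcal I$. In that case $g_{\mathcal I}=b^2g_{\mathcal I'}/(1-b^2)$, where $\mathcal I'$ replaces $j$ by $i$. The map $\mathcal I\mapsto\mathcal I'$ is injective and increases $h_{\mathcal I}$, so
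\[
\mu(G)-x^\top M(G)x\le2b^2\mu(G).
\]
Next, $\es_{q+1}(Q_tG)=\es_{q+1}(G)\det(I+t\Pi_\tau P_k)$, which gives $\mu(G)\ge\es_2(\Pi_\tau P_k\Pi_\tau)$. Write $\Pi_\tau P_k\Pi_\tau=(1-b^2)xx^\top+N$ with $N\succeq0$. Then
\[
\es_2(\Pi_\tau P_k\Pi_\tau)=\es_2(N)+(1-b^2)\tr\{(\Pi_\tau-xx^\top)N\}\ge\tr\{(\Pi_\tau-xx^\top)G\}/(2\kappa^2).
\]
Let $\bar\mu$ and $\bar M$ be the averages over views. Together with \eqref{eq:first}, these facts give
\begin{equation}\label{eq:pop}
\bar\mu\gtrsim m\varepsilon,\qquad\|\bar M\|_F^2\le(q+1)\bar\mu^2,\qquad\|(\bar\mu I-\bar M)x\|^2\le2b^2\bar\mu^2 .
\end{equation}

\textit{Noise.} Let $\Delta=\hat M-\bar M$. By Newton's identities, $\mu(G)$ and $M(G)y$, for a unit vector $y$ in the range of $\Pi_\tau$, are combinations of the monomials in Lemma~\ref{lem:var}. In each monomial, at least two of the $q+1$ projections equal $\Pi_\tau$. Part (b) of that lemma gives
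\[
\E(\hat\mu-\bar\mu)^2+\E\|\Delta y\|^2\lesssim s^{q+1}m^2n^{q-1}/K\lesssim m^2\delta/n\le m^2\varepsilon^3\lesssim\varepsilon\bar\mu^2 .
\]
Summing over a basis, $\E\|\Delta\|_F^2\lesssim m\varepsilon\bar\mu^2\lesssim\bar\mu^2$. By Chebyshev's inequality, $\hat\mu/2\in[\bar\mu/4,3\bar\mu/4]$ except with probability $O(\varepsilon)$. On that event, with $\Pi'$ the projection onto $B'$,
\[
\dim B'\le16\|\hat M\|_F^2/\bar\mu^2,\qquad\|(I-\Pi')x\|\le4\|(\bar\mu I-\hat M)x\|/\bar\mu .
\]
By \eqref{eq:pop}, the first bound has expectation $O(1)$ and the square of the second has expectation $O(\varepsilon)$. Finally, $\|(I-\Pi')u\|\le b+\|(I-\Pi')x\|$.
\end{proof}

\subsection{Lower bounds}\label{ss:lower}

Both proofs bound the risk of every matrix-valued estimator of $UU^\top$. By adding a known $(r-1)\times(r-1)$ identity block to each signal, we may therefore assume $r=1$. Put
\[
n'=\Big\lfloor\frac{n-1}{2q+1}\Big\rfloor,\qquad d'=\Big\lfloor\frac d{q+1}\Big\rfloor,\qquad a=\min\Big(\frac1{50},\frac{\kappa-1}{\kappa+1}\Big),\qquad\gamma=\frac1{1-a}.
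\]
Let $u_0$ be the first coordinate vector. Reserve three further disjoint sets of rows: a block $D$ of size $m\le n'$, a set of size $qn'$ for the odd views, and a set of size $qn'$ for the even views.

Let $Y_k=[y_{k,0},\ldots,y_{k,q}]\in\R^{d\times(q+1)}$. Its columns are supported on disjoint groups of $d'$ coordinates, where they have independent entries $\pm d'^{-1/2}$. All our signals have the form
\begin{equation}\label{eq:design}
S_k=\gamma([\pm u_0,W_k]+N_k)Y_k^\top,\qquad\|N_k\|\le a,
\end{equation}
where $W_k$ has $q$ orthonormal columns supported on the rows reserved for the parity of $k$. Lemma~\ref{lem:adm} shows that they satisfy our assumptions.

\begin{proof}[Proof of Proposition \ref{p:chain}]
We use Theorem 3.6 of Abbe \& Boix-Adser\`a (2020) in the following form. Put independent uniform signs $\xi_i$ on the vertices of a finite graph. On each edge, observe $g_{ij}^{1/2}\xi_i\xi_j$ plus independent standard normal noise. Then $\E\{\E(\xi_i\xi_j\mid\text{data})^2\}$ is at most the probability that $i$ and $j$ are connected when each edge is kept independently with probability $\E\tanh^2(g+g^{1/2}Z)$, where $g$ is the value for that edge and $Z\sim N(0,1)$. This probability equals $\E\tanh(g+g^{1/2}Z)$. It is at most $\min(1,g)$, because $x\mapsto\E\tanh(x+g^{1/2}Z)$ is odd and $1$-Lipschitz.

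In \eqref{eq:design}, give $u_0$ a random sign $\xi_0$. Let $v$ have entries $\xi_im^{-1/2}$ for $i\in D$ and zero elsewhere. These signs are common to all views. Let the columns $w_{k,1},\ldots,w_{k,q}$ of $W_k$ have independent entries $\pm n'^{-1/2}$ on disjoint groups of $n'$ rows. For $\epsilon\le a$, consider
\[
\text{(long)}\quad N_k=[-aw_{k,1},\ldots,-aw_{k,q},\epsilon v],\qquad\qquad\text{(short)}\quad N_k=[\epsilon v,0,\ldots,0].
\]
In the long design, multiplying $[\xi_0u_0,W_k]+N_k$ by $(1,a,\ldots,a^q)^\top$ gives $\xi_0u_0+a^q\epsilon v$, which is therefore the shared direction. In the short design it is $\xi_0u_0+\epsilon v$. In both cases, $(uu^\top)_{i1}$ for $i\in D$ equals $\xi_0\xi_i$ times a known number of order $\epsilon m^{-1/2}$. So $\risk\gtrsim\epsilon^2$ provided each $\xi_i$ is connected to $\xi_0$ with probability at most $1/2$.

Every nonzero entry of $S_k$ is a constant times one row sign and one column sign, so the theorem applies. The edges at $\xi_0$, at the signs of $W_k$, and at the signs of $v$ are kept with probabilities at most
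\[
p_0=\min\Big(1,\frac2{d'\sigma^2}\Big),\qquad p=\frac2{n'd'\sigma^2},\qquad p_v=\frac{2\epsilon^2}{md'\sigma^2},
\]
respectively. Note that $p_0/\sigma^2\lesssim1/\nu$. We bound the connection probability by the expected number of self-avoiding paths that are kept.

\textit{Long design.} Inside a view, a path alternates between column signs and signs of $W_k$. A move from one column to another has at most $2n'\cdot2d'$ choices, so its total weight is at most $\zeta=4n'd'p^2\asymp1/\beta$. It changes the column group by at most one. Assume $\beta\ge\beta_0$, where $\beta_0\ge1$ is a constant ensuring $\zeta\le1/2$. The paths from a given column to group $q$ then have total weight at most $2\zeta^q$ if that column is in group $0$, and at most $2$ if it is in group $q$.

Cut a path from $\xi_0$ to $\xi_i$ at its visits to $D$. With given endpoints, the first piece and each later piece have total weight at most
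\[
\alpha=2Kd'p_0p_v\zeta^q\lesssim\frac{\epsilon^2}{m\delta},\qquad\alpha'=2Kd'p_v^2\lesssim\frac{K\epsilon^4}{m^2s},
\]
respectively. The connection probability is at most $\alpha\sum_{j\ge0}\{(m-1)\alpha'\}^j$. This is at most $1/2$ for $m=1$ and $\epsilon^2=c\min(1,\delta)$. It is also at most $1/2$ for $m=n'$ and $\epsilon^2=c\min\{1,n\delta,(\beta/K)^{1/2}\}$.

\textit{Short design.} Take $m=n'$ and $\epsilon^2=c\min(1,n\nu/K)$. If $d\sigma^2<1$, then $\nu\le2\sigma^2$, and $\xi_i$ has any kept edge with probability at most $Kd'p_v\le1/2$. If $d\sigma^2\ge1$, then $n\nu\le2\beta$. The same path count applies with $\alpha\lesssim K\epsilon^2/(n\nu)$ and $m\alpha'\lesssim K\epsilon^4/\beta$, both of which are small. This recovers the known bound $\risk\gtrsim\min(1,n\nu/K)$.

If $\beta<\beta_0$, then $n\delta\lesssim n\nu/K$ and the last bound suffices. Otherwise, add the three bounds.
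\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hide}]
Here $s\ge1/2$, $n\nu\asymp\beta$ and $\delta\asymp s\beta^q/K$. Let $m=\min\{n',\lfloor(n\delta^2)^{-1/3}\rfloor\}$. If $m<24$, the claimed bound is $O\{\min(1,\delta)\}$. If $K>c\beta^{2q+2}$, then $n\delta\lesssim(\beta/K)^{1/2}$. Proposition~\ref{p:chain} covers both cases. So assume $m\ge24$ and $K\le c\beta^{2q+2}$ for a small $c$. It suffices to prove $\risk\gtrsim m\delta$.

\textit{Construction.} Put $\phi=c_1(mn)^{-1/4}$, $\epsilon^2=c_2m\delta$ and $t=\epsilon/\phi$. Choose $c_1$ small and then $c_2$ small. Since $m^3n\delta^2\le1$, we have $t^2\le c_2/c_1^2$, so $t$ is small. Also $1/n\lesssim\phi^2\le n^{-1/2}$.

For each unit vector $v$ supported on $D$, fix an orthonormal basis $O_v\in\R^{n\times m}$ of that block with first column $v$. Independently for each view, draw the following.
\begin{itemize}
\item A matrix $W$, uniform among those with $q$ orthonormal columns on the rows reserved for the view.
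\item A matrix $\Gamma\in\R^{q\times(q+1)}$, uniform on the Frobenius ball of radius $a/4$ around $[0,I_q]$.
\item A matrix $\Xi\in\R^{m\times q}$ with independent entries from the Gauss--Hermite rule with $2q+2$ nodes. This law is bounded and symmetric, and has standard normal moments up to order $4q+3$.
\end{itemize}
Let $z^\top$ be the first row of $\Xi$. Reweight the law of $(\Gamma,z)$ by the density $1+h_t$ of Lemma~\ref{lem:tilt}. With $\iota=(1,0,\ldots,0)^\top\in\R^{q+1}$, set
\[
X^0=(W+\phi O_v\Xi)\Gamma,\qquad X=X^0+\epsilon v\iota^\top,\qquad S=\gamma(u_0\iota^\top+X)Y^\top .
\]
Call the law of $X$ $\pi_{v,t}$, and let $\pi_{v,0}$ be the law of $X^0$ without reweighting. As $\phi m^{1/2}\le c_1$, the signal has the form \eqref{eq:design}. The kernel of $\Gamma$ contains a vector with first entry $1$, so the shared direction is $u_0+\epsilon v$.

\textit{Low moments.} A moment of order $N$ means $\E(X_{b_1}\otimes\cdots\otimes X_{b_N})$, where the $X_b$ are columns of $X$. Let $\Sigma=\Gamma^\top\Gamma$ and $x=\Gamma^\top z$. The matrix $X$ is the sum of $\phi v(x+t\iota)^\top$ and a remainder. Given $(\Gamma,z)$, the moments of the remainder of order $j\le4q+3$ are homogeneous polynomials of degree $j$ in $\Gamma$. They are unchanged when $\Gamma$ is multiplied on the left by an orthogonal matrix. By the first fundamental theorem for the orthogonal group, they vanish for odd $j$ and are polynomials of degree $j/2$ in $\Sigma$ for even $j$. Lemma~\ref{lem:tilt} therefore shows that $\pi_{v,t}$ and $\pi_{v,0}$ have the same moments of order at most $2q$. Moreover, the moments of $\pi_{v,0}$ of order at most $4q+3$ do not depend on $v$, since they are unchanged if $\Xi$ is replaced by a Gaussian matrix.

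\textit{High moments.} In this paragraph expectations are taken without reweighting, and primes denote an independent copy. The matrix $X^{0\top}X^{0\prime}=\Gamma^\top(W^\top W'+\phi^2\Xi^\top\Xi')\Gamma'$ is bounded. Each fixed moment of order $j$ of its norm is $O(n^{-j/2})$, because $\phi^2m^{1/2}\le n^{-1/2}$. For any bounded function $f(\Gamma,z)$ it follows that
\begin{equation}\label{eq:high}
\Big\|\E\Big(f\bigotimes_{i=1}^NX^0_{b_i}\Big)\Big\|^2=\E\Big(ff'\prod_i\langle X^0_{b_i},X^{0\prime}_{b_i}\rangle\Big)\le C^N\|f\|_\infty^2\,n^{-\min(N,4q+4)/2}.
\end{equation}
For every $N\ge2q+1$, the left side is also at most $C^N\|f\|_\infty^2\phi^2n^{-q}$. For $N\ge2q+2$ this follows from $1/n\lesssim\phi^2$. For $N=2q+1$, write $\langle X^0_b,X^{0\prime}_b\rangle=\phi^2x_bx_b'+T_b$. Given $(\Gamma,z,\Gamma',z')$, the vector $(T_b)$ is symmetric, so the product of $2q+1$ factors $T_b$ has mean zero. Every other term of the expansion is $O(\|f\|_\infty^2\phi^2n^{-q})$.

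Now expand the difference between moments of $\pi_{v,t}$ and $\pi_{v,0}$ of order $N\ge2q+1$ into at most $2^N$ terms. One term has $f=h_t$ and no factor $\epsilon v$. Its squared norm is at most $C^Nt^2\phi^2n^{-q}=C^N\epsilon^2n^{-q}$. Each other term has $f=1+h_t$ and $j\ge1$ factors $\epsilon v$. By \eqref{eq:high} and $\epsilon^2\le n^{-1/2}$, its squared norm is also at most $C^N\epsilon^2n^{-q}$.

\textit{Conclusion.} Fix a unit vector $v_0$ on $D$. Apply Lemma~\ref{lem:kl} to $(\pi_{v,t},\pi_{v,0})$ with $N_0=2q+1$, and to $(\pi_{v,0},\pi_{v_0,0})$ with $N_0=4q+4$. By the triangle inequality, the Kullback--Leibler divergence between the laws of one view under $\pi_{v,t}$ and $\pi_{v_0,0}$ is at most
\[
C\{\epsilon^2/(s\beta^q)+\beta^{-2q-2}\}.
\]
Summed over the $K$ views, this is at most $C(c_2m+c)\le m/32$. The Varshamov--Gilbert bound gives at least $e^{m/8}$ unit vectors $v$ on $D$ at mutual distance at least $1$. By Fano's inequality, every test among them errs with probability at least $1/2$. Their shared projections are at mutual distance at least $\epsilon/2$, so $\risk\gtrsim\epsilon^2\asymp m\delta$.
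\end{proof}

\subsection{Completing the main results}

Proposition~\ref{p:chain} is the lower bound in Theorem~\ref{thm:gen}. For $\nu\ge1$, adding Propositions~\ref{p:chain} and~\ref{p:hide} gives the lower bound in Theorem~\ref{thm:main}.

It remains to treat $q=1$ and $\nu<1$. If $\beta\le1$, then $n\delta\asymp n\nu/K$. If $\beta>1$, then $\delta\le2\beta/K$. In either case the two bounds of Theorem~\ref{thm:gen} have the same order. The rate \eqref{eq:rate} lies between them up to constants, since
\[
\min\{n\delta,(\delta/n)^{1/3}\}\le(n\delta)^{1/4}(\delta/n)^{1/4}=\delta^{1/2}.
\]
This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:views}, note that $\beta^q/K\le n\nu/K$ if $q=1$, and $\beta^q/K\le\delta$ if $\nu\ge1$. Both bounds of Theorem~\ref{thm:gen} therefore tend to zero exactly when $\delta+n\nu/K\to0$. For Corollary~\ref{cor:many}, the first condition says $n\delta\le(\beta/K)^{1/2}$, and the second gives $n\delta\lesssim n\nu/K$.

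\subsection{Helper lemmata}\label{ss:help}

We begin with the variance of a debiased monomial.

\begin{lemma}\label{lem:var}
Let $\|S\|_F\le C$ and $G=SS^\top$. Let $f(S)$ be a product of traces of the form $\tr(\Pi_1G\cdots\Pi_jG)$ and one path $\Pi_0G\Pi_1'G\cdots\Pi_i'GV$, with $q+1$ factors $G$ in total. Here the $\Pi$'s are arbitrary orthogonal projections, $\Pi_0$ has rank at most $m$ with $m\ge1$, and $V$ has at most $r$ orthonormal columns. Let $v_f=\E\|\hat f(S+\sigma Z)-f(S)\|_F^2$.

(a) We have $v_f\lesssim m\nu(1+\beta)^q+\beta(1+\beta)^{q-1}$.

(b) If $s\ge1/2$, then $v_f$ is at most $Cs^{q+1}$ times the product of the ranks of the $q+1$ projections. This also holds when $f$ consists of traces only.
\end{lemma}
\begin{proof}
The Hermite expansion gives $v_f=\sum_{j\ge1}\sigma^{2j}\|\nabla^jf(S)\|^2/j!$. Also $\|\nabla^jf(S)\|^2=\E\|\nabla^jf(S)[Z_1,\ldots,Z_j]\|_F^2$ for independent standard Gaussian matrices $Z_i$. So it suffices to bound the second moment of $f$ after a nonempty subset of its $2q+2$ factors $S$ or $S^\top$ has been replaced by independent copies of $\sigma Z$ or $\sigma Z^\top$.

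Call a maximal string of $j$ consecutive Gaussian factors a run. Its product $R$ has uncorrelated entries with a common variance $w$. This variance is $\sigma^{2j}$ times the product of the $j-1$ inner dimensions, which alternate between $d$ and a rank at most $n$. For $X,X'$ independent of $R$,
\[
\E\|XRX'\|_F^2=w\,\E(\|X\|_F^2\|X'\|_F^2),\qquad\E\{\tr(RX)^2\}=w\,\E\|X\|_F^2 .
\]
Strings containing a factor $S$ and no Gaussian factor have bounded Frobenius norm. A fully Gaussian trace with $2j$ factors has second moment $s^j$ times the product of its ranks, which is at most $\beta^j$. The second moment is therefore at most $C$ times the product of these quantities and the run variances. There is an extra factor $\|\Pi_0\|_F^2\le m$ if the path starts with a run.

For (b), each $G$ contributes $s$, $\sigma^2$ or $1$, all of which are $O(s)$, and each projection contributes at most its rank.

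For (a), a run of length $2h+1$ has $w\le\sigma^2\beta^h$, and a run of length $2h+2$ has $w\le\sigma^4\max(n,d)\beta^h$. So every run of length $j$ has $w\le\beta^{j/2}$.

Suppose the path starts with a run, of length $2h+1$ or $2h+2$. Its first inner dimension is $d$, so $w\le\nu\beta^h$. At most $2q-2h$ other factors are Gaussian, since a run of odd length is followed by a non-Gaussian factor. The total is $O\{m\nu(1+\beta)^q\}$.

Otherwise, let $N\le2q+1$ be the number of Gaussian factors. The total is $O(\sigma^2)$ if $N=1$, and $O(\beta^{N/2})$ if $2\le N\le2q$. If $N=2q+1$, the path contains one run, of odd length, and the total is $O(\sigma^2\beta^q)$.
\end{proof}

\begin{lemma}\label{lem:F}
Let $V$ be a frame in an $m$-dimensional subspace with projection $\Pi$.

(a) We have $\E\hat F(V)=F(V)$, $V^\top\nabla\hat F(V)=0$ and $\E\|\Pi\{\nabla\hat F(V)-\nabla F(V)\}\|_F^2\lesssim m\delta+\chi$.

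(b) We have $\theta\ell(V)^2\le F(V)\le C\ell(V)^2$.

(c) There are constants $\eta,\ell_0>0$ and $\rho<1$ such that $\ell(V)\le\ell_0$ implies $\|(I-UU^\top)\{V-\eta\nabla F(V)\}\|_F\le\rho\,\ell(V)$.
\end{lemma}
\begin{proof}
(a) A minor is affine in each entry, so the Laplacian of its square is twice the sum of its squared cofactors. For an $(n-r)\times d$ matrix $X$, this gives
\[
\mathcal L\,\es_j(XX^\top)=2(n-r-j+1)(d-j+1)\es_{j-1}(XX^\top).
\]
Expanding $\exp(-\sigma^2\mathcal L/2)\es_{q+1}$ yields \eqref{eq:Fhat}. With $P_V^\perp=I-VV^\top$, direct differentiation gives
\[
\nabla F(V)=-\frac2K\sum_k\sum_{j=0}^q(-1)^j\es_{q-j}(P_V^\perp G_k)(P_V^\perp G_k)^{j+1}V,
\]
and similarly for each term of $\hat F$. Both gradients are orthogonal to $V$, so they are determined by derivatives along curves of frames, where $\E\hat F=F$. Thus $\nabla\hat F(V)$ is the unbiased polynomial estimator of $\nabla F(V)$. Since $\Pi P_V^\perp$ is a projection, Newton's identities, Lemma~\ref{lem:var}(a) and independence across views give the variance bound.

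(b) We have $G_k\succeq P_k$, and $\es_{q+1}$ is monotone on positive semidefinite matrices. On the range of $P_k$, the matrix $P_kP_V^\perp P_k$ has $q$ eigenvalues equal to one and $r$ others that sum to $\|(I-P_k)V\|_F^2$. So the $k$th term of $F$ is at least $\|(I-P_k)V\|_F^2$. Assumption~\ref{a2} gives $I-K^{-1}\sum_kP_k\succeq\theta(I-UU^\top)$, which proves the lower bound.

On all of $\R^{n\times r}$, the polynomial $F$ is nonnegative, and it vanishes at $U$. It is built from traces of products of matrices with bounded Frobenius norm, so its derivatives up to order three are bounded by $C$ on $\{\|V\|_F\le2r^{1/2}\}$. Rotate the basis $U$ so that $U^\top V\succeq0$, and put $H=(I-UU^\top)V$. Then $\|V-U-H\|_F\le\ell(V)^2$, and Taylor's theorem gives the upper bound.

(c) Let $\mathcal H$ be the Hessian of $F$ at $U$. Apply (b) along the orthonormalization of $U+tH'$, where $U^\top H'=0$, and let $t\to0$. This shows that the compression of $\mathcal H$ to $\{H':U^\top H'=0\}$ has spectrum in $[2\theta,C]$. Also $\nabla F(V)=\mathcal HH+O\{\ell(V)^2\}$. For $\eta=1/C$, the norm in (c) is therefore at most $(1-2\eta\theta)\ell(V)+C\ell(V)^2$. Take $\rho=1-\eta\theta$ and $\ell_0$ small.
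\end{proof}

Next, we compare the debiased sum of squares with $\bar G=K^{-1}\sum_kG_k$.

\begin{lemma}\label{lem:screen}
Let $\omega_0=(\beta/K)^{1/2}+n\sigma^2/K$. There is a random $\omega\ge0$ with $\E\omega^2\lesssim\omega_0^2$ and $\mathbb P(\omega>C\omega_0)\lesssim e^{-n}$ such that
\[
\bar G/2-\omega I\preceq\hat G\preceq3\bar G/2+\omega I .
\]
If $\Pi$ is a spectral projection of $\hat G$ and the remaining eigenvalues are at most $\tau$, then $\|(I-\Pi)U\|_F^2\le2r(\tau+\omega)$. In particular, the projection onto $B_m$ satisfies $\|(I-\Pi)U\|_F^2\lesssim1/m+\omega$.
\end{lemma}
\begin{proof}
Let $\mathbf S=K^{-1/2}[S_1,\ldots,S_K]$ and $\mathbf Z=K^{-1/2}\sigma[Z_1,\ldots,Z_K]$. Let $\mathbf Z_1$ be $\mathbf Z$ projected onto the row space of $\mathbf S$, which has dimension at most $n$. Then
\[
\pm(\mathbf S\mathbf Z^\top+\mathbf Z\mathbf S^\top)\preceq\bar G/2+2\mathbf Z_1\mathbf Z_1^\top,
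\]
so we may take $\omega=2\|\mathbf Z_1\|^2+\|\mathbf Z\mathbf Z^\top-d\sigma^2I\|$. For an $n\times N$ standard Gaussian matrix $Z$, we have $\|ZZ^\top-NI\|\le C[\{N(n+x)\}^{1/2}+n+x]$ with probability at least $1-2e^{-x}$ (Vershynin, 2018, Theorem 4.6.1). This gives the bounds on $\omega$.

The second claim follows from $UU^\top\preceq\bar G\preceq2(\hat G+\omega I)$. For the third, $\tr\bar G\le C$, so the $(m+1)$th eigenvalue of $\hat G$ is at most $C/m+\omega$.
\end{proof}

\begin{lemma}\label{lem:refine}
(a) If $n\nu/K\le1$, then $\mathbb P\{\ell(V_0)>\ell_0\}\lesssim\delta+\chi+n\nu/K$.

(b) Condition on the first three copies, and suppose $\ell(V_0)\le\ell_0$. Then $\E\ell(\hat U)^2\lesssim b^2+m\delta+\chi$, where $b=\|(I-\Pi)U\|_F$ and $m=\dim B$.
\end{lemma}
\begin{proof}
(a) We have $\E\omega^2\lesssim n\nu/K$. Take $m_0$ large and the mesh small. By Lemmas~\ref{lem:screen} and~\ref{lem:F}(b), the net then contains a frame with $F\le\theta\ell_0^2/2$, except with probability $O(n\nu/K)$.

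Up to a rotation of the basis, any two frames in $B_{m_0}$ are joined by a curve of such frames of bounded length. Integrating the gradient and using Lemma~\ref{lem:F}(a), the difference between the values of $\hat F-F$ at the two frames has second moment $O(\delta+\chi)$. The net has bounded size. So all these differences are at most $\theta\ell_0^2/2$, except with probability $O(\delta+\chi)$. Outside the two exceptional events, $\theta\ell(V_0)^2\le F(V_0)\le\theta\ell_0^2$.

(b) Put $\zeta=m\delta+\chi$. We may assume that $b$ and $\zeta$ are below a small constant. The update is orthogonal to $V_{i-1}$, so the updated matrix has all singular values at least one. Orthonormalizing it cannot increase the norm of its component orthogonal to $U$. Let $\xi_i$ be the Frobenius norm of term $III$ at step $i$. By Lemmas~\ref{lem:dec} and~\ref{lem:F}(c), whenever $\ell(V_{i-1})\le\ell_0$,
\begin{equation}\label{eq:rec}
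\ell(V_i)\le\rho\,\ell(V_{i-1})+Cb+\xi_i .
\end{equation}
Replacing $\sigma^2$ by $\sigma^2/w$ multiplies $\zeta$ by at most $w^{-2q-2}$. Hence $\E\xi_i^2\lesssim j^{4q+4}\zeta$, where $j=J-i+1$. Given the past, term $III$ is a Gaussian polynomial of bounded degree, so hypercontractivity gives $\E\xi_i^4\lesssim j^{8q+8}\zeta^2$.

It follows that all $\xi_i$ are at most $(1-\rho)\ell_0/2$, except with probability $O(J^{8q+9}\zeta^2)=O(\zeta)$. On that event \eqref{eq:rec} applies at every step, by induction, and
\[
\ell(V_J)\le\rho^J\ell_0+Cb/(1-\rho)+\sum_{i=1}^J\rho^{J-i}\xi_i .
\]
Since $\rho^{2J}\le\zeta$ and $\sum_j\rho^jj^{2q+2}<\infty$, Minkowski's inequality completes the proof.
\end{proof}

The last three lemmata use the notation of Section~\ref{ss:lower}.

\begin{lemma}\label{lem:adm}
Signals of the form \eqref{eq:design} satisfy Assumptions~\ref{a1} and~\ref{a2} if all their column spaces contain a unit vector $u$ with $\|uu^\top-u_0u_0^\top\|\le a$.
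\end{lemma}
\begin{proof}
The singular values lie in $\gamma[1-a,1+a]\subseteq[1,\kappa]$. Let $P_k^0=u_0u_0^\top+W_kW_k^\top$, and let $S_k^+$ be the pseudoinverse. The projections $P_k$ and $P_k^0$ have equal rank, so
\[
\|P_k-P_k^0\|=\|(I-P_k^0)S_kS_k^+\|\le\gamma a\le2a .
\]
Odd and even views use disjoint rows, so $\|K^{-1}\sum_kW_kW_k^\top\|\le2/3$. Hence $\|K^{-1}\sum_k(P_k-uu^\top)\|\le2/3+3a<3/4$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $\mathcal F$ be the space of polynomials $f(\Sigma,x)$ in a symmetric matrix $\Sigma$ of size $q+1$ and a vector $x\in\R^{q+1}$, with degree at most $2q$ when entries of $\Sigma$ count twice. For $0\le t\le c$, there is a function $h_t(\Gamma,z)$ with $|h_t|\le Ct\le1$ such that
\[
\E\{(1+h_t)f(\Gamma^\top\Gamma,\Gamma^\top z+t\iota)\}=\E f(\Gamma^\top\Gamma,\Gamma^\top z)\qquad(f\in\mathcal F).
\]
In particular, $1+h_t$ is a probability density.
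\end{lemma}
\begin{proof}
Suppose a polynomial of degree at most $j$ on symmetric matrices vanishes at every sum of $j$ matrices of the form $gg^\top$, where $g=0$ is allowed. Then it is zero. Indeed, the polarization of its leading homogeneous part at such matrices is an iterated finite difference, which vanishes, and these matrices span the space.

Now let $f\in\mathcal F$ satisfy $f(\Gamma^\top\Gamma,\Gamma^\top z)=0$ almost surely. The law of $\Gamma$ has a density, and each entry of $z$ takes more than $2q$ values, so the identity holds for all $(\Gamma,z)$. By scaling $z$, we may assume that $f$ is homogeneous in $x$. If it does not involve $x$, the previous paragraph with $j=q$ gives $f=0$. Otherwise $f$ has degree at most $q-1$ in $\Sigma$. Take $z$ to be the first coordinate vector and $x^\top$ the first row of $\Gamma$. Then $f(xx^\top+\Sigma',x)=0$ for every sum $\Sigma'$ of $q-1$ matrices $gg^\top$, and again $f=0$.

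A basis $f_1,\ldots,f_p$ of $\mathcal F$ therefore has an invertible Gram matrix under the law of $(\Gamma,z)$, which depends only on $q$ and $\kappa$. Seek $h_t=\sum_j\lambda_jf_j(\Gamma^\top\Gamma,\Gamma^\top z)$. The required identities form a linear system whose matrix is the Gram matrix plus $O(t)$ and whose right side is $O(t)$. For small $t$ it has a solution $\lambda=O(t)$. All variables are bounded, so $|h_t|\le Ct$.
\end{proof}

\begin{lemma}\label{lem:kl}
Let $s\ge1/2$. For a law $\pi$ of $X\in\R^{n\times(q+1)}$ with $\|X\|\le2$, let $\mathbb P_\pi$ be the law of $\gamma(u_0\iota^\top+X)Y^\top+\sigma Z$. There is a pseudometric $\mathsf d$ on such laws with the following properties.

(a) $\mathrm{KL}(\mathbb P_\pi\,\|\,\mathbb P_{\pi'})\lesssim\mathsf d(\pi,\pi')^2$.

(b) Let $N_0\le4q+4$. Suppose the moments of $\pi$ and $\pi'$ agree below order $N_0$, and those of each order $N\ge N_0$ differ by at most $C^N\omega$ in squared norm. Then $\mathsf d(\pi,\pi')^2\lesssim\omega s^{-\lceil N_0/2\rceil}$.
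\end{lemma}
\begin{proof}
Let $\Lambda_\pi$ be the likelihood ratio of $\mathbb P_\pi$ against pure noise, as a function of the data divided by $\sigma$. Let $\tilde\Lambda_\pi$ be the same function at noise level $6^{-1/2}\sigma$. Set $\mathsf d(\pi,\pi')=\|\tilde\Lambda_\pi-\tilde\Lambda_{\pi'}\|_2$, with norms taken under the standard Gaussian measure.

Let $c_0,\ldots,c_q$ be the columns of $u_0\iota^\top+X$. Averaging over the signs in $Y$ gives
\[
\langle\tilde\Lambda_\pi,\tilde\Lambda_{\pi'}\rangle=\E\prod_{b=0}^q\cosh^{d'}\Big(\frac{6\gamma^2\langle c_b,c_b'\rangle}{d'\sigma^2}\Big),
\]
where $X\sim\pi$ and $X'\sim\pi'$ are independent. The Taylor coefficients of $\cosh x$ are nonnegative and dominated by those of $e^{x^2/2}$. Hence $\|\tilde\Lambda_\pi\|_2^2\le e^{C/s}\le C$, and
\[
\mathsf d(\pi,\pi')^2\le\sum_{i_0,\ldots,i_q\ge0}\frac{(C/s)^{|i|}}{i_0!\cdots i_q!}\Big\|(\E_\pi-\E_{\pi'})\bigotimes_bc_b^{\otimes2i_b}\Big\|^2,\qquad|i|=\sum_bi_b .
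\]
Expand $c_0=u_0+X_0$. Each tensor becomes a sum of at most $4^{|i|}$ moments of $X$ of order at most $2|i|$, each multiplied by copies of $u_0$. So the terms with $2|i|<N_0$ vanish, and the remaining squared norms are at most $C^{|i|}\omega$. Summing proves (b).

For (a), we have $\Lambda_\pi=T\tilde\Lambda_\pi$, where $T$ is the Ornstein--Uhlenbeck operator with correlation $6^{-1/2}$. Hypercontractivity (Nelson, 1973) gives $\|Tf\|_4\le\|f\|_2$. Reverse hypercontractivity (Borell, 1982) gives $\|Tf\|_{-2}\ge\|f\|_{1/2}$ for $f>0$. If $\|f\|_1=1$, H\"older's inequality gives $\|f\|_{1/2}\ge\|f\|_2^{-2}$. Bounding the divergence by the chi-squared divergence,
\[
\mathrm{KL}(\mathbb P_\pi\,\|\,\mathbb P_{\pi'})\le\|\Lambda_\pi-\Lambda_{\pi'}\|_4^2\,\|1/\Lambda_{\pi'}\|_2\le\mathsf d(\pi,\pi')^2\|\tilde\Lambda_{\pi'}\|_2^2\lesssim\mathsf d(\pi,\pi')^2.\qedhere
\]
\end{proof}

\section*{References}
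\begingroup\small\parindent0pt\parskip3pt
Abbe, E. \& Boix-Adser\`a, E. (2020). An information-percolation bound for spin synchronization on general graphs. \textit{Ann. Appl. Probab.} 30. arXiv:1806.03227.

Benaych-Georges, F. \& Nadakuditi, R. R. (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. \textit{J. Multivar. Anal.} 111.

Borell, C. (1982). Positivity improving operators and hypercontractivity. \textit{Math. Z.} 180.

Brennan, M., Bresler, G. \& Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. In \textit{Proc. Conf. Learning Theory}.

Cai, T. T. \& Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. \textit{Ann. Statist.} 46.

Feng, Q., Jiang, M., Hannig, J. \& Marron, J. S. (2018). Angle-based joint and individual variation explained. \textit{J. Multivar. Anal.} 166.

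Gonz\'alez-Sanz, A., Mordant, G., Samperio, \'A. \& Sen, B. (2025). Estimation of algebraic sets: extending PCA beyond linearity. arXiv:2508.01976.

Lei, J. \& Lin, K. Z. (2023). Bias-adjusted spectral clustering in multi-layer stochastic block models. \textit{J. Am. Statist. Assoc.} 118.

Lepski, O., Nemirovski, A. \& Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \textit{Probab. Theory Relat. Fields} 113.

Li, J. \& Lyu, Z. (2025). Spectral joint subspace estimation for heterogeneous multi-view data: geometry and reweighting. arXiv:2512.02866.

Lin, K. Z. \& Lei, J. (2024). Dynamic clustering for heterophilic stochastic block models with time-varying node memberships. arXiv:2403.05654.

Lock, E. F., Hoadley, K. A., Marron, J. S. \& Nobel, A. B. (2013). Joint and individual variation explained (JIVE) for integrated analysis of multiple data types. \textit{Ann. Appl. Statist.} 7.

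Nelson, E. (1973). The free Markoff field. \textit{J. Funct. Anal.} 12.

Polyanskiy, Y. \& Wu, Y. (2020). Application of the information-percolation method to reconstruction problems on graphs. \textit{Math. Statist. Learn.} 2.

Song, X., Yang, Y. \& Ma, C. (2026). Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \textit{Commun. Statist. Theory Meth.} 18.

Vershynin, R. (2018). \textit{High-Dimensional Probability}. Cambridge University Press.

Yang, Y. \& Ma, C. (2025). Estimating shared subspace with AJIVE: the power and limitation of multiple data matrices. arXiv:2501.09336.
\endgroup
\end{document}
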